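# Exact conditions for the identification of symbolic automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisman, Frenkel and Zilles gave a necessary condition, and a different sufficient condition, for learning deterministic symbolic automata from polynomial characteristic samples. They verified the sufficient condition for monotonic algebras. We close this gap with exact characterizations, in terms of the algebra alone, of both efficient identifiability and identifiability from polynomial time and data. Their necessary condition suffices for the second notion. It does not suffice for the first unless NP ⊆ P/poly. We also prove that neat automata over the propositional algebra are efficiently identifiable. Under a standard derandomization hypothesis, all deterministic automata over the propositional algebra, or over linear integer arithmetic, are identifiable from polynomial time and data.

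## 1. Setting

An *algebra* 𝒜 consists of a set D of at least two *letters* and a set of *atoms*. Both are polynomial-time decidable sets of binary strings, and whether a letter satisfies an atom is decidable in polynomial time. *Predicates* are Boolean formulas over the atoms, ⊤ and ⊥. All sizes are bit lengths. We assume nothing about the complexity of satisfiability.

We use two examples.

- In the *propositional algebra*, a letter assigns truth values to p₁, p₂, …, finitely many of them true. It is written as a bit string without trailing zeros. Indices of variables are written in unary, so the number of variables counts towards the size of a predicate.
- In *linear integer arithmetic*, letters are finitely supported integer sequences. Atoms are linear inequalities, given by their lists of binary coefficients.

A *symbolic finite automaton* (SFA) is a finite automaton whose transitions carry predicates, called *guards*. As in the positive results of [FFZ, HL], all SFAs are deterministic: the guards leaving a state are pairwise disjoint. SFA(𝒜) denotes the class of all of them. We write L(M) ⊆ D* for the language of M.

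A *sample* is a finite set of words labelled 0 or 1, with no word labelled both ways. A class 𝓜 of SFAs is *identifiable* (in the limit, from polynomial time and data [dlH]) if there is a polynomial-time learner with two properties.

1. On every sample it returns a member of 𝓜 that agrees with the sample.
2. Every M ∈ 𝓜 has a *characteristic sample* S_M of size polynomial in |M|. This sample agrees with M, and on every S ⊇ S_M that agrees with M, the learner returns an automaton for L(M).

The class is *efficiently identifiable* [FFZ] if, in addition, S_M is computable from M in polynomial time.

## 2. Previous work and new results

### Previous work

DFAs are efficiently identifiable [Go, OG]. For SFAs, Fisman, Frenkel and Zilles [FFZ] introduced the following condition, phrased there in terms of functions Concretize and Generalize.

**(C)** There are polynomial-time maps φ ↦ S_φ, from predicates to samples of letters, and Gen, from samples of letters to predicates, with these properties. The sample S_φ agrees with φ. The predicate Gen(S) always agrees with S. Finally, Gen(S) ≡ φ whenever S ⊇ S_φ agrees with φ.

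Their results are as follows.

- Their necessary condition is (C) (Theorem 8.2).
- Their sufficient condition for efficient identifiability is the version of (C) for partitions with any number of blocks, together with an efficient *decontamination* procedure on samples of words (Theorem 9.3).
- The sufficient condition holds for *monotonic* algebras, whose atoms are intervals of a total order (Theorem 10.1).
- Propositional SFAs are not efficiently identifiable unless P = NP (Theorem 11.1).

The many-block version of (C) follows from (C). Apply Gen to each block against the others, make the results disjoint, and give the uncovered letters to the last block. So the gap between the two conditions is the decontamination procedure, whose specification involves automata as well as the algebra.

The authors of [FFZ] also observe that query-learnable classes, such as those of [AD], are identifiable, though not necessarily efficiently. Habermehl and Loulergue [HL] recently gave a better learner with smaller samples, again for monotonic algebras. I know of no earlier characterization of either notion.

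### New results

Call 𝒜 *separable* if, given letters a ≠ b, one can compute in polynomial time a predicate that is true at a and false at b.

A *partition* Π is a list of predicates such that every letter satisfies exactly one of them. Write a ∼_Π b if a and b satisfy the same one. A *partition witness* is a polynomial-time map W from partitions to finite sets of letters such that

> if ∼_Π and ∼_Π′ coincide on W(Π), and also coincide on W(Π′), then they are equal.

The hypothesis says nothing about pairs with one letter from each set. This distinction is the source of Theorem 3.

**Theorem 1.** SFA(𝒜) is efficiently identifiable if and only if 𝒜 is separable and has a partition witness.

A *guard learner* is a polynomial-time algorithm Gen(S, J). It takes a sample S of letters and a finite set J of binary strings, called *hints*, and returns a predicate that agrees with S. For every predicate φ there must be a sample S_φ agreeing with φ and a set J_φ, both of size polynomial in |φ|, such that

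> Gen(S, J) ≡ φ whenever S ⊇ S_φ agrees with φ and J ⊇ J_φ.

The extra hints in J are arbitrary, so no hint can be trusted. The guard learner is *efficient* if S_φ and J_φ are computable in polynomial time. Condition (C) says that there is an efficient guard learner that ignores hints.

We say that 𝒜 *has least letters* if, for some polynomial-time total order on D, a polynomial-time algorithm returns the least letter satisfying a given predicate, or reports that the predicate is unsatisfiable.

**Theorem 2.**

(a) SFA(𝒜) is identifiable if and only if 𝒜 has a guard learner. In particular, (C) alone is sufficient.

(b) If 𝒜 has least letters, then SFA(𝒜) is efficiently identifiable if and only if 𝒜 has an efficient guard learner. Again (C) alone is sufficient.

Monotonic algebras have least letters and satisfy (C), so (b) contains the positive theorem of [FFZ]. It does not require predicates to be short unions of intervals.

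The extra hypothesis in (b) cannot simply be dropped. Neither can decontamination be dropped from the sufficient condition of [FFZ].

**Theorem 3.** There is an algebra satisfying (C) whose SFAs are not efficiently identifiable unless NP ⊆ P/poly. If P = NP, then (C) implies efficient identifiability for every algebra.

The last two theorems concern specific non-monotonic classes. Following [FFZ], a propositional SFA is *neat* if all its guards are conjunctions of literals.

**Theorem 4.** Neat propositional SFAs are efficiently identifiable. So are SFAs over finitely supported sequences of natural numbers whose guards are boxes, that is, conjunctions of constraints a ≤ x_i < b with binary endpoints. In both cases the number of variables is unbounded, and the learner's output belongs to the same class.

We say that 𝒜 has *small cells* if there is a polynomial p such that every satisfiable Boolean combination of predicates of size at most s, however many, is satisfied by a letter of length at most p(s). We use the usual hypothesis for derandomizing Arthur–Merlin games.

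**(H)** Some language in DTIME(2^{O(n)}) requires nondeterministic circuits of size 2^{Ω(n)} at all large lengths n.

**Theorem 5.** Let 𝒜 be separable and have small cells.

(a) Unconditionally, SFA(𝒜) is identifiable by a learner with polynomial advice that depends only on the length of its input.

(b) Under (H), SFA(𝒜) is identifiable.

(c) If P = NP, then SFA(𝒜) is efficiently identifiable.

**Corollary 6.** SFAs over the propositional algebra, and SFAs over linear integer arithmetic, are identifiable under (H). Each class is efficiently identifiable if and only if P = NP.

### Two remarks

First, Theorem 8.2 of [FFZ] derives (C) from mere identifiability, and Section 7 there accordingly announces that propositional SFAs are not identifiable. That proof computes characteristic samples, which is justified only under efficient identifiability. It also does not retain their long negative words. Under (H) and P ≠ NP, Corollary 6 shows that the statement fails as written. We do not use it, and we prove all our necessity claims directly. Their Theorem 11.1 is unaffected.

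Second, some of our characteristic samples contain words that spell out automata or predicates. The definitions permit this, and they equally permit an adversary to add misleading descriptions. Our learners must therefore use the labels to decide between descriptions. When (C) holds, the learner of Theorem 2 uses no such words. The lower bound of Theorem 3 holds for all learners.

## 3. Three lemmas

Fix distinct letters a₀ and a₁. The word a_{z₁}…a_{z_k} *spells* the binary string z₁…z_k.

**Lemma 7.** If 𝒜 is separable, an SFA agreeing with a given sample can be computed in polynomial time. So can a predicate agreeing with a given sample of letters.

*Proof.* Let σ_ab be true at a and false at b. For each letter a occurring in the sample, put χ_a = ⋀_{b≠a}(σ_ab ∧ ¬σ_ba), where b ranges over the letters in the sample. Then a satisfies χ_a, and the χ_a are pairwise disjoint. Take the prefix tree of the positive words and replace each edge label a by χ_a. For a sample of letters, take the disjunction of the χ_a over the positive letters. ∎

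Call an SFA *reduced* if:

- it has one guard φ_qr, possibly unsatisfiable, for each ordered pair of states;
- each list Π_q = (φ_qr)_r is a partition;
- all states are reachable and accept different languages.

We write δ for its transition function. An *access word* for q is a word leading from the initial state to q. A *separating set* is a set of words that contains ε and, for any two states, a word accepted from exactly one of them.

**Lemma 8.** Suppose that every satisfiable predicate has a satisfying letter of polynomial length. Then every SFA has an equivalent reduced SFA, with access words and a separating set, all of polynomial size. If satisfiability can be decided, and a satisfying letter found, in polynomial time, then all of these can be computed in polynomial time.

*Proof.* This is the standard minimization procedure. Add a rejecting sink, entered from each state on the negation of the disjunction of its guards. Delete unreachable states. Keep one state from each class of equivalent states, redirect transitions, and merge parallel guards by disjunction.

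Reachability is a search in the graph whose edges are the satisfiable guards. Inequivalence is a search in the graph on pairs of states whose edges are the satisfiable conjunctions of two guards. Choosing satisfying letters along simple paths in these graphs gives the required words. ∎

Call a map T from automata to finite sets of words *non-clashing* if any M and M′ that agree on T(M) ∪ T(M′) have the same language. Without running-time constraints, this property is known to characterize teaching that is robust to added examples [KSZ]. The next lemma supplies a polynomial-time learner.

**Lemma 9.** Let 𝓜 be a polynomial-time decidable class of SFAs. Suppose that a member agreeing with a given sample can be found in polynomial time, and that 𝓜 has a polynomial-time non-clashing map T. Then 𝓜 is efficiently identifiable.

*Proof.* Let S_M consist of T(M) and the word that spells M, labelled according to L(M).

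On a sample S, the learner examines each N ∈ 𝓜 spelled by a word of S. It returns the first N that agrees with S and for which every word of T(N) occurs in S. If there is none, it returns any member of 𝓜 that agrees with S.

Suppose that S ⊇ S_M agrees with M. Then M passes the test. Every N that passes agrees with M on T(M) ∪ T(N), so L(N) = L(M). ∎

## 4. Proof of Theorem 1

### Necessity

Run the learner on {(a,1), (b,0)}. In its output, take the disjunction of the guards from the initial state to accepting states. This predicate is true at a and false at b, so 𝒜 is separable.

Given a partition Π = (ψ₁, …, ψ_m), let M_Π have transitions labelled ψ_i from its initial state to a state q_i, and from q_i to its accepting state. Then

L(M_Π) = {ab : a ∼_Π b}.

Let W(Π) be the set of letters occurring in the characteristic sample of M_Π. This set is computable in polynomial time.

Suppose that ∼_Π and ∼_Π′ coincide on W(Π) and on W(Π′). Then M_Π and M_Π′ agree on every word in either characteristic sample. On the union of the two samples, the learner must return an automaton equivalent to both. Hence ∼_Π = ∼_Π′.

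### Sufficiency

*Step 1: satisfiability.* Let φ be satisfiable. If φ ≡ ⊤, then a₀ satisfies it. Otherwise the partitions (φ, ¬φ) and (⊤) induce different relations. One of their two witness sets must then contain two letters on which φ differs.

In either case, the set {a₀} ∪ W(φ, ¬φ) ∪ W(⊤) contains a letter satisfying φ. So we can decide satisfiability and find satisfying letters in polynomial time. In particular, we can test determinism and apply Lemma 8. By Lemmas 7 and 9, it remains to construct a non-clashing map.

*Step 2: the tests.* We use a test suite in the style of the W-method [Ch]. Replace M by an equivalent reduced automaton with state set Q and initial state q₀. Compute access words u_q, with u_{q₀} = ε, and a separating set E. Let Γ consist of all the sets W(Π_q), together with one letter from each satisfiable guard. Put

T(M) = {u_q a e : q ∈ Q, a ∈ Γ ∪ {ε}, e ∈ E}.

Suppose that reduced automata M and M′ agree on T(M) ∪ T(M′). We use primes for the objects belonging to M′.

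*Step 3: two bijections.* Let π(q) be the state of M′ reached by u_q. The states q and π(q) accept the same words of E, so π is injective. By symmetry |Q| = |Q′|, and π is a bijection. It preserves the initial state and acceptance.

Let a ∈ Γ, and write δ′(π(q), a) = π(r). Agreement on the words u_q a e shows that δ(q,a) and π(r) accept the same words of E. Hence so do δ(q,a) and r, which forces r = δ(q,a). Thus

(1) δ′(π(q), a) = π(δ(q,a)) for all a ∈ Γ.

Exchange the roles of M and M′, and invert the resulting bijection. This gives a bijection ρ: Q → Q′ that preserves the initial state and satisfies

(2) δ′(ρ(q), a) = ρ(δ(q,a)) for all a ∈ Γ′.

*Step 4: the bijections coincide.* Suppose that π(q) = ρ(q) = q′, as is true for q = q₀. By (1), the relations induced by Π_q and Π′_{q′} coincide on Γ ⊇ W(Π_q). By (2), they coincide on Γ′ ⊇ W(Π′_{q′}). They are therefore the same relation ∼.

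Let a be any letter. Every class of ∼ meets both Γ and Γ′, so choose b ∈ Γ and b′ ∈ Γ′ with b ∼ a ∼ b′. Then

δ′(q′,a) = δ′(q′,b) = π(δ(q,b)) = π(δ(q,a)),

δ′(q′,a) = δ′(q′,b′) = ρ(δ(q,b′)) = ρ(δ(q,a)).

So π and ρ agree at every successor of q, and (1) holds at q for every letter. Since all states are reachable, induction shows that π is an isomorphism. Hence L(M) = L(M′). ∎

## 5. Proof of Theorem 2

### Necessity

Given a learner for SFA(𝒜), define Gen(S, J) as follows. Regard S as a sample of one-letter words. For every hint that encodes a word w whose number of letters is not one, add (w,0). Run the learner, and return the disjunction of the guards from the initial state to accepting states. The result agrees with S.

For a predicate φ, take the characteristic sample of the two-state SFA that accepts exactly the one-letter words satisfying φ. Let S_φ be its one-letter part, and let J_φ encode its other words. Every example that a hint can add is correctly labelled for this language. Hence Gen is a guard learner. It is efficient if the characteristic samples are computable in polynomial time.

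### Sufficiency

A guard learner separates letters, so Lemma 7 applies.

Next, if φ is satisfiable, some letter of S_φ ∪ S_⊥ satisfies it. Otherwise this union would agree with both φ and ⊥, and Gen(S_φ ∪ S_⊥, J_φ ∪ J_⊥) would be equivalent to both. So satisfiable predicates have satisfying letters of polynomial length, and Lemma 8 applies.

For (a), order letters by length and then lexicographically. For (b), use the given order. In either case, the least letter of a satisfiable predicate has polynomial length. Order words by their number of letters and then lexicographically.

*The sample.* Let M be reduced, with n states and separating set E. Replacing each letter of a word by the least letter of the guard it uses preserves the run and does not increase the word. So each state q has a least access word u_q. This word has fewer than n letters, each the least letter of a guard.

Let Γ be the set of letters in all the samples S_{φ_qr}. The characteristic sample consists of the following words, labelled by M:

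- all words u_q a e, with a ∈ Γ ∪ {ε} and e ∈ E;
- the words that spell the hints in all the sets J_{φ_qr}.

It has polynomial size. In case (b) it is computable in polynomial time, since the u_q can be found by breadth-first search, taking guards in the order of their least letters.

*The learner.* Call words v and w *apart* if, for some e, the input S gives ve and we different labels. Let J be the set of strings spelled by words of S. The first step below is the usual selection of least access words [Go, OG].

1. Scan the words of S in increasing order. Keep a word if it is apart from all previously kept words. Let K be the set of kept words.
2. For u ∈ K and each letter a occurring in S, set d(u,a) = v if v is the only member of K that is not apart from ua. If there is no unique such member, leave d(u,a) undefined.
3. For u, v ∈ K, let S_uv consist of the letters a for which d(u,a) is defined, labelled 1 exactly when d(u,a) = v. Use Gen(S_uv, J) as the guard from u to v. Conjoin each guard with the negations of the earlier guards leaving the same state.
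4. Take K as the state set, ε as the initial state, and the positive words of K as the accepting states. If ε ∉ K, or this automaton disagrees with S, return the automaton of Lemma 7 instead.

This runs in polynomial time and always returns a deterministic SFA that agrees with S.

*Correctness.* Let S contain the characteristic sample and agree with M. Words that reach the same state are never apart, and the words u_q are pairwise apart. Any other word reaching q is scanned after u_q. By induction along the scan, K is exactly the set of the u_q.

The word u_q a is never apart from u_{δ(q,a)}. So whenever d(u_q,a) is defined, it equals u_{δ(q,a)}. If a ∈ Γ, the words u_q a e show that u_q a is apart from every other member of K, so d(u_q,a) is defined.

Thus S_{u_q u_r} agrees with φ_qr and contains S_{φ_qr}. Also J ⊇ J_{φ_qr}. Therefore Gen returns a predicate equivalent to φ_qr. These predicates are already disjoint, so the conjunctions in step 3 do not change their meaning. The output is equivalent to M. ∎

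## 6. Proof of Theorem 3

Suppose that P = NP and (C) holds. Satisfiable predicates have satisfying letters of polynomial length, by Section 5. Binary search then finds least letters in the length-lexicographic order, and Theorem 2(b) applies.

For the first assertion, we build an algebra in which Step 4 of Section 4 breaks down.

### The algebra

Let x and y range over CNF formulas, b over {0,1}, and t over ℕ. There are three kinds of letters:

- (⋆, t);
- (x, y, 0, w, b, t), where w is a satisfying assignment of x;
- (x, y, 1, v, b, t), where v is a satisfying assignment of y.

Call t the *index* of the letter. Letters of the first kind form the *region* X_⋆. For a fixed pair (x,y), the letters with third coordinate i and fifth coordinate b form the region X_{i,b}. We call X_{i,0} ∪ X_{i,1} *side i* of (x,y).

There are also three kinds of atoms:

- a singleton {a}, for every letter a;
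- α_b[x,y,w], where w satisfies x, denoting X_{0,b} ∪ X_{1,b};
- β_b[x,y,v], where v satisfies y, denoting X_{0,1−b} ∪ X_{1,b}.

The assignment is part of the atom's name but does not affect its meaning. Syntax and evaluation are polynomial-time decidable. Note that α_b ∧ β_b denotes X_{1,b}, and α_b ∧ β_{1−b} denotes X_{0,b}.

### Condition (C) holds

Call a letter *exceptional* for φ if its singleton occurs in φ. Each nonempty region is infinite, and φ is constant on its non-exceptional letters. Call this constant the *generic value* of the region.

Say that φ *knows* side 0 of (x,y) if it contains an α-atom for (x,y) or has an exceptional letter on that side. Define knowing side 1 in the same way, using β-atoms. If φ knows a side, then its text contains an assignment from which we can build letters on that side.

Let τ be the least natural number exceeding all indices of exceptional letters. Let S_φ contain, with their correct labels:

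- all exceptional letters;
- the letter (⋆, τ);
- one letter of index τ from each of the two regions of each known side.

This sample is computable in polynomial time.

We now define Gen(S). For each region that meets S, its *estimate* is the label of a sampled letter of largest index in that region. If S misses X_⋆, let the estimate of X_⋆ be 0. Call a side *covered* if S meets both its regions. For each pair (x,y) with a covered side, proceed as follows.

- If both sides are covered, give each of the four regions its own estimate.
- If only side 0 is covered, give the set denoted by α_b the estimate of X_{0,b}, for b = 0, 1.
- If only side 1 is covered, give the set denoted by β_b the estimate of X_{1,b}, for b = 0, 1.

Give all remaining letters the estimate of X_⋆. Finally, use singletons to override the value at each letter of S with its label. The assignments needed to name the atoms occur in the sampled letters. So this predicate is computable in polynomial time, and it agrees with S.

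Let S ⊇ S_φ agree with φ. If a region has an exceptional letter, then S contains a letter of index τ in that region. So every estimate is read from a non-exceptional letter and equals the generic value.

Every known side is covered. If only side 0 of (x,y) is covered, then φ has no β-atom for (x,y), so φ is constant on the non-exceptional letters of each α_b. The case of side 1 is symmetric. If neither side is covered, all atoms of φ are false on both sides, and φ takes the generic value of X_⋆ there.

Thus Gen(S) is correct on all non-exceptional letters. The exceptional letters lie in S, so Gen(S) ≡ φ.

### A partition witness gives small circuits for SAT

Suppose that the SFAs over this algebra are efficiently identifiable. By Theorem 1 there is a partition witness W. Define

Π(x,y,w) = (α₀, α₁, ¬(α₀ ∨ α₁)), with atoms α_b[x,y,w],

Π′(x,y,v) = (β₀, β₁, ¬(β₀ ∨ β₁)), with atoms β_b[x,y,v].

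When x and y are both satisfiable, these partitions induce different relations. The first puts X_{0,0} and X_{1,0} in one block, and the second does not. However, the two relations coincide on every set of letters that misses one of the two sides of (x,y). Therefore:

(3) at least one of W(Π(x,y,w)) and W(Π′(x,y,v)) meets both sides.

We finish with the tournament argument of Ko [Ko]; see also [HNOS]. Fix a satisfying assignment w_x for each satisfiable formula x of length n. Say that x *helps* y if a satisfying assignment of y occurs in a letter of

W(Π(x,y,w_x)) ∪ W(Π′(y,x,w_x)).

Given x and w_x, this can be tested in polynomial time for every formula y, satisfiable or not.

By (3), for any satisfiable x and y of length n, possibly equal, x helps y or y helps x. So in every nonempty set of such formulas, some member helps at least half of the members. Repeatedly choose such a member and remove those it helps. This yields at most n+1 formulas that together help all satisfiable formulas of length n.

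Use these formulas and their assignments as advice. A formula of length n is satisfiable exactly when one of them helps it. Hence SAT ∈ P/poly. ∎

## 7. Proof of Theorem 4

Both classes have the following two properties.

- From a guard, one can build in polynomial time a DFA over {0,1} that accepts exactly its letters. The DFA reads the coordinates in order and compares each with its literals or endpoints.
- Any finite set of letters can be given pairwise disjoint guards in polynomial time. Fix all coordinates up to the last one that is nonzero in some letter of the set.

The first property lets us test determinism. The second lets us fit any sample by a prefix tree within the class. By Lemma 9, it suffices to find a non-clashing map. We use the linear algebra of multiplicity automata, as in [BBBKV].

Encode a word c₁…c_k of letters as the string c₁#…c_k# over {0,1,#}. Let f: {0,1,#}* → GF(2) be the indicator function of the encodings of L(M).

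These encodings are accepted by an NFA of polynomial size. At the start of each letter, it guesses a transition of M and runs the DFA of its guard. At #, it checks acceptance and moves to the target of the transition. Since M is deterministic, each string has at most one accepting run. So over GF(2),

f(z) = λ μ(z) γ,

where λ and γ are the initial and final vectors, and μ(z) is the product of the transition matrices along z.

Breadth-first search with Gaussian elimination finds, in polynomial time, sets U and E of strings with the following properties. Both contain ε. The vectors λμ(u), for u ∈ U, span all the vectors λμ(z). The vectors μ(e)γ, for e ∈ E, span all the vectors μ(z)γ.

Let F be the infinite matrix with entries F(u,e) = f(ue). Its submatrix F[U,E] then has the same rank as F. Let T(M) be the set of words whose encodings lie in U·{ε,0,1,#}·E.

Suppose that M and M′ agree on T(M) ∪ T(M′). Both f and f′ vanish on strings that encode no word. So they agree on all of U·{ε,0,1,#}·E, and on the corresponding set for M′. Hence

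rank F′ ≥ rank F′[U,E] = rank F[U,E] = rank F.

By symmetry, equality holds throughout. So the columns indexed by E span the column space of F′.

For u ∈ U and σ ∈ {0,1,#}, there are coefficients k_v such that

f(uσz) = Σ_{v∈U} k_v f(vz) for all z.

The same identity holds for f′ when z ∈ E. It therefore holds for f′ and all z, because the columns indexed by E span. Induction on |z| now gives f(uz) = f′(uz) for all u ∈ U. Taking u = ε gives f = f′. So T is non-clashing. ∎

## 8. Proof of Theorem 5

By Theorem 2, it suffices to construct a guard learner. We use two known ideas. One is halving with the majority vote of a few consistent predicates [BCGKT]. The other is to teach by replaying a query learner on least counterexamples [GM].

The difficulty is that a polynomial-time learner cannot find small consistent predicates, or check that supplied ones are representative. We choose them as minima of fixed hash orders. Once the true minima are among the hints, further hints cannot displace them.

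### Hash orders

Fix s, and put R = 128(s+1). Identify predicates of size at most s with distinct vectors in GF(2)^{s+1}. For a sample Z of letters, let V_s(Z) be the set of these predicates that agree with Z. Call Z *admissible* if it has at most R letters, each of length at most p(s).

For an affine map h from GF(2)^{s+1} to itself, and a nonempty set V of such predicates, let min_h V be the ψ ∈ V for which the pair (h(ψ), ψ) is lexicographically least.

For admissible Z and 0 ≤ t ≤ s+1, consider the event

B(Z,t): some ψ ∈ V_s(Z) has h(ψ) beginning with t zeros.

Call a list 𝓗_s of affine maps *good* if the frequency of each such event in the list is within 1/10 of its probability for a uniformly random affine map.

There are only 2^{poly(s)} events. By Hoeffding's inequality and a union bound, good lists of polynomial length exist. The lists for all s up to the input length form the advice in (a).

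Each event is also decided by a nondeterministic circuit of size poly(s) with input h: the circuit guesses ψ and checks it. Shaltiel and Umans [SU] proved the following consequence of (H). In time poly(m), one can compute a list of m-bit strings on which the acceptance frequency of every nondeterministic circuit of size m is within 1/10 of its acceptance probability. So under (H), good lists are computable in time poly(s).

**Lemma 10.** Let 𝓗_s be good, and let Z ⊆ Z′ be admissible. Put V = V_s(Z) and U = V_s(Z′), and suppose that V is nonempty. If min_h V ∈ U for at least half of the maps h in 𝓗_s, then |U| > |V|/128.

*Proof.* The set U is nonempty. Suppose that |U| ≤ |V|/128. Then |V| ≥ 128, and we can choose t with 8 ≤ |V|·2^{−t} < 16.

The values of a random affine map are uniform and pairwise independent. By Chebyshev's inequality, B(Z,t) fails with probability at most 1/8. By a union bound, B(Z′,t) holds with probability at most |U|·2^{−t} < 1/8.

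If B(Z,t) holds and B(Z′,t) fails, then min_h V ∉ U. So the fraction of the list with min_h V ∈ U is at most 1/8 + 1/8 + 2/10 < 1/2, a contradiction. ∎

### The procedure

The procedure takes a pool 𝒫 of predicates, a set 𝒮 of labelled letters, and a bound s_max. It runs stages s = 1, …, s_max. Each stage starts with Z = ∅ and performs the following round at most R = 128(s+1) times.

1. Let V = 𝒫 ∩ V_s(Z). If V is empty, end the stage.
2. Let θ be the strict majority of the predicates min_h V, for h in 𝓗_s.
3. If θ agrees with 𝒮, return θ.
4. Select the length-lexicographically least letter a of 𝒮 on which θ errs. If |a| > p(s), end the stage. Otherwise add a, with its label, to Z.

Majority has polynomial-size formulas that can be constructed in polynomial time. So θ is a predicate of size poly(s).

### The ideal run

Given a target φ, let 𝒫 be the set of all predicates. Let 𝒮 be all of D, labelled by φ, and let s_max = |φ|. We claim that this run returns a predicate, which is then necessarily equivalent to φ.

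Suppose that the run reaches stage s = |φ|. Throughout this stage φ ∈ V. The letters on which θ and φ differ are described by a Boolean combination of predicates of size at most s. So each selected letter has length at most p(s). Thus neither step 1 nor step 4 ends the stage.

Consider a round that selects a letter a. This letter is not in Z, because θ agrees with Z. At least half of the listed minima err on a. Apply Lemma 10, with Z′ obtained by adding a to Z with the wrong label. It shows that more than |V|/128 members of V are eliminated in this round.

After R rounds without a return, we would have

|V| < 2^{s+1}(127/128)^R < 1.

This contradicts φ ∈ V and proves the claim.

Let S_φ contain all letters selected in the ideal run, with their labels, including those that ended a stage. Each has length at most p(|φ|), by the small-cells property. Let J_φ contain φ and all the minima used in the run. There are O(|φ|²) rounds, so both sets have polynomial size.

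### The guard learner

Gen(S, J) runs the procedure with 𝒮 = S. The pool 𝒫 is the set of predicates in J, and s_max is the largest size of a member of 𝒫 (or 0 if there is none). If the procedure returns nothing, Gen uses Lemma 7. This takes polynomial time, given the lists 𝓗_s, and the result agrees with S.

Let S ⊇ S_φ agree with φ, and let J ⊇ J_φ. Then s_max ≥ |φ|. We show by induction on rounds that this run follows the ideal one.

Suppose that both runs have the same s and Z. The actual set V is a subset of the ideal set V and contains all its minima. So the two sets are empty together, and otherwise they give the same θ. If θ ≢ φ, the least letter on which they differ belongs to S_φ, and both runs select it. If θ ≡ φ, both runs return θ.

Hence Gen(S, J) ≡ φ. The construction of Theorem 2(a), which uses Gen as a black box, now proves (a) and (b).

For (c), suppose that P = NP, so the polynomial hierarchy equals P. For large n, counting shows that some truth table of length 2ⁿ has no nondeterministic circuit of size 2^{n/2}. The collapse lets us find the first such table in time 2^{O(n)}. Thus (H) holds.

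Each step of the ideal run is now a search or minimization over strings of polynomial length, with a polynomial-time test. So the run can be computed in polynomial time, and the guard learner is efficient. The algebra has least letters for the same reason. Theorem 2(b) applies. ∎

### Proof of Corollary 6

Both algebras are separable, using a coordinate on which the two letters differ. In both, predicates of size at most s mention only the first s variables. This gives small cells for the propositional algebra.

In linear integer arithmetic, a satisfiable Boolean combination of such predicates contains a nonempty set of integer points defined by a system of inequalities, each of size O(s), in at most s variables. Such a system has an integer solution of size poly(s), whatever the number of inequalities [Sch, §17.1]. So this algebra also has small cells, and Theorem 5 applies to both.

Conversely, efficient identifiability makes satisfiability of predicates decidable in polynomial time, by Theorem 1 and Step 1 of its proof. For both algebras, that problem is NP-hard. ∎

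Whether (H) can be removed from Theorem 5(b) remains open.
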